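\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Binary self-orthogonal codes of positive rate and their exact linear programming bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper has two aims. The first is to bound the largest minimum distance $d_{so}(n,k)$ of a binary self-orthogonal $[n,k]$ code when $k$ is proportional to $n$. For every rate between $0.2303\ldots$ and $1/2$, we prove an explicit upper bound which is smaller, by a positive multiple of $n$, than the optimal Delsarte bound for general binary codes. The second is to show that linear programming gives no more. We determine the exponent of the linear programming bound for self-orthogonal codes at every relative distance $\delta$. It is given by complete elliptic integrals, and it equals the exponent for general codes if and only if $\delta\geq \frac12-\sqrt{2\pi}/\Gamma(\frac14)^2=0.3093\ldots$.
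\end{abstract}

\section{Introduction}

Self-orthogonal (SO) codes link coding theory with designs, lattices and quantum error correction. The basic question about them is how large their minimum distance can be, and how much is lost in comparison with unrestricted codes. We write $d_{so}(n,k)$ for the largest minimum distance of a binary SO $[n,k]$ code.

For a fixed dimension the answer is well understood. Small dimensions were treated in \cite{BBGO,LXZ,KC,SLK}. Shi, Li, Helleseth and Kim \cite{SLHK} used Griesmer codes to determine $d_{so}(n,k)$ for every $k$ and all large $n$, and they studied $k=7$ and $k=8$ in detail. Kurz \cite{Kurz} completed the case $k=8$. However, the general result of \cite{SLHK} requires $n$ to be exponential in $k$.

Much less is known when the rate $k/n$ stays positive. SO codes attain the Gilbert--Varshamov bound \cite{MST,Ding}. For general binary codes, the classical upper bounds \cite{MRRW} come from Delsarte's linear program \cite{Del}. They were improved in 2026 \cite{OAI,AG,GJL}, and Salmon \cite{Sal1,Sal2} then determined the exact exponent $R_D(\delta)$ of that program. For self-dual codes, Gleason's theorem gives the stronger bound $d\leq(0.1656\ldots+o(1))n$, due to Krasikov and Litsyn \cite{KL} in the doubly-even case and to Rains \cite{Rains} in general.

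Below rate $1/2$, Gleason's theorem does not apply, and the dual code may contain many words of small weight. To our knowledge, self-orthogonality has not been used to improve the asymptotic upper bound at any fixed rate below $1/2$. This leaves the following question.

\begin{problem}\label{prob}
At which rates does self-orthogonality strengthen the linear programming bound, and by how much?
\end{problem}

We solve Problem \ref{prob}. For $0<\theta<\pi$, put $\kappa=\sin\frac\theta2$ and $\kappa'=\cos\frac\theta2$. Let $K,E$ be the complete elliptic integrals of modulus $\kappa$, and let $K',E'$ be those of modulus $\kappa'$. For $\pi/6\leq\theta\leq\pi/2$, define
\begin{equation}\label{curve}
\delta(\theta)=\frac12-\frac{\kappa'E-\kappa(K'-E')}{\pi},\qquad
R(\theta)=\frac12-\frac1{\ln2}\int_{\pi/6}^{\theta}\frac{K'}{2\kappa'}\,d\delta .
\end{equation}
Along this curve $R$ decreases from $1/2$ to $0.2303\ldots$, and $\delta$ increases from
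$$\delta_-=0.1645\ldots\quad\text{to}\quad \delta_+=\frac12-\frac{\sqrt{2\pi}}{\Gamma(1/4)^2}=0.3093\ldots.$$
We obtain three results.

\begin{itemize}
\item[(1)] If $\theta<\pi/2$ and $k/n\to R(\theta)$, then $d_{so}(n,k)\leq(\delta(\theta)+o(1))n$ (Theorem \ref{thm-upper}). For example, long SO codes of rate $0.45$ have $d<0.19n$, whereas Delsarte's program cannot exclude $d=0.203n$.
\item[(2)] The exponent of the linear programming bound for SO codes is exactly $1/2$ for $\delta\leq\delta_-$, the curve \eqref{curve} for $\delta_-\leq\delta\leq\delta_+$, and $R_D(\delta)$ for $\delta\geq\delta_+$ (Theorem \ref{thm-lp}).
\item[(3)] This exponent is strictly smaller than $R_D(\delta)$ for every $\delta<\delta_+$ (Theorem \ref{thm-strict}). Thus self-orthogonality improves the bound precisely at the rates above $0.2303\ldots$.
\end{itemize}

The use of a maximum principle to limit a linear program comes from \cite[Chapter 1]{OAI} and \cite{Sal1}. In \cite{Sal2}, the unrestricted program is solved through an obstacle problem. Our one-sheeted potential plays that role, and we claim no novelty for what it says about $R_D$. For SO codes we need a two-valued potential whose branch points move with the rate. We combine it with a localization of the MacWilliams identities, which requires no assumption on the dual distance.

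Section 2 fixes the notation. Section 3 constructs the potentials. Section 4 proves the upper bound. Section 5 proves that it is optimal for linear programming and compares it with $R_D$. Section 6 contains concluding remarks.

\section{Preliminaries}

A binary linear code $C$ is \emph{self-orthogonal} if $C\subseteq C^\perp$. Its words of weight divisible by $4$ then form a subcode of codimension at most one \cite[Section 1.4]{HP}. For a real sequence $A=(A_0,\ldots,A_n)$, define $\widehat A$ and $|A|$ by
$$\sum_i\widehat A_iy^i=\sum_iA_i(1+y)^{n-i}(1-y)^i,\qquad |A|=\widehat A_0=\sum_iA_i.$$
If $A$ is the weight distribution of $C$, then $\widehat A/|A|$ is that of $C^\perp$. We call $A$ \emph{$(n,d)$-admissible} if
$$A_0=1,\qquad A_i=0\ \ (0<i<d),\qquad A_i\geq0,\quad \widehat A_i\geq0\ \ (0\leq i\leq n).$$
It is \emph{SO-admissible} if, in addition,
$$A_i=0\ \ (4\nmid i),\qquad A_i\leq\widehat A_i/|A|\ \ (0\leq i\leq n).$$
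Let $L(n,d)$ and $L_{so}(n,d)$ be the largest values of $|A|$ in these two classes. Every SO $[n,k,d]$ code satisfies
\begin{equation}\label{code-lp}
2^{k-1}\leq L_{so}(n,d).
\end{equation}
For $0<\delta<1/2$, put
$$R_D(\delta)=\limsup_{n\to\infty}\frac{\log_2L(n,\lceil\delta n\rceil)}n,\qquad
R_{so}(\delta)=\limsup_{n\to\infty}\frac{\log_2L_{so}(n,\lceil\delta n\rceil)}n.$$
Summing the inequalities $A_i\leq\widehat A_i/|A|$ gives $|A|^2\leq2^n$. Hence $R_{so}\leq\min\{1/2,R_D\}$.

We write $\I=\sqrt{-1}$. Identify $\mathbb C\cup\{\infty\}$ with the unit sphere $x_0^2+x_1^2+x_2^2=1$ by stereographic projection, so that $z=0,1,\I$ are the coordinate vectors $e_0,e_1,e_2$. \emph{Frame $j$} means the coordinate $z_j$, where
$$z_0=z,\qquad z_1=\frac{1-z}{1+z},\qquad z_2=\frac{1+\I z}{1-\I z}.$$
Thus $z_j(e_j)=0$, and $|z_j|=1$ on the great circle $S_j=\{x_j=0\}$. Let $\Delta$ be the spherical Laplacian. A function $u$ satisfies $\Delta u=-1/2$ exactly when $u+\frac12\ln(1+|z_j|^2)$ is harmonic.

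A polynomial $F(z)$ of degree at most $n$ is a section of the line bundle $\cO(n)$. Its expressions in the three frames are $F^{(0)}=F$,
$$F^{(1)}(z_1)=\frac{(1+z_1)^n}{2^{n/2}}F\Big(\frac{1-z_1}{1+z_1}\Big),\qquad
F^{(2)}(z_2)=\frac{(1+z_2)^n}{2^{n/2}}F\Big(\I\,\frac{1-z_2}{1+z_2}\Big).$$
The pointwise norm $\|F\|=|F^{(j)}|(1+|z_j|^2)^{-n/2}$ is independent of $j$. The same notation applies to local sections. Forms with values in $\cO(-n)$ are measured with the dual norm and the spherical metric. We denote the coefficient of $z_j^i$ by $F^{(j)}[i]$.

\begin{lem}\label{lem-frames}
For a real sequence $A$, put
$$a_{0,i}=\frac{A_i}{\binom ni},\qquad a_{1,i}=a_{2,i}=\frac{\widehat A_i}{2^{n/2}\binom ni},\qquad
\Lambda_j(F)=\sum_ia_{j,i}F^{(j)}[i].$$
Then $\Lambda_0=\Lambda_1$. If $A_i=0$ whenever $4\nmid i$, then also $\Lambda_0=\Lambda_2$.
\end{lem}

\begin{proof}
The polynomials $F=(1+yz)^n$ span the space. For them,
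$$\Lambda_1(F)=2^{-n}\sum_i\widehat A_i(1+y)^{n-i}(1-y)^i=\sum_iA_iy^i=\Lambda_0(F).$$
The second assertion follows from $\Lambda_2(F)=\Lambda_1(F(\I z))=\Lambda_0(F(\I z))$.
\end{proof}

\section{Potentials related to binary SO codes}

Let $O$ be the octant $x_0,x_1,x_2\geq0$. In frame $j\in\{0,1\}$ we use on $O$ the coordinates
$$r=|z_j|\in[0,1],\qquad\alpha=|\arg z_j|\in[0,\pi/2],\qquad w=re^{-\I\alpha},\qquad\lambda=\tfrac12(w^2+w^{-2}).$$
Then $\lambda$ maps $O$ onto the closed upper half-plane and sends $e_j,e_{1-j},e_2$ to $\infty,1,-1$. The change between the two frames is $\lambda\mapsto(\bar\lambda+3)/(\bar\lambda-1)$. We consider two families of surfaces $H$ over $O$.

\subsection*{The two-sheeted surface}
Let $\pi/6\leq\theta<\pi/2$, and let $b$ be the point with $\lambda=\I\cot\theta$ in frame $0$. Let $H$ be the double cover of $O$ branched at $b$. It is a hexagon. Label its sides in cyclic order by
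$$\Gamma_0,\ M_2,\ \Gamma_1,\ M_0,\ \Gamma_2,\ M_1,$$
so that $\Gamma_l$ and $M_l$ lie over $S_l$. In frame $j$, write $\lambda(b)=p+\I q$. Thus $p=0$ in frame $0$, while in frame $1$
$$p+\I q=\frac{\cot^2\theta-3+4\I\cot\theta}{1+\cot^2\theta}.$$
In both frames $p\leq0$. We identify $H$ with the strip $0\leq\Im\psi\leq\pi$, together with its two ends, by $\lambda=p+q\sinh\psi$. We place $M_2$ on the lower edge. The sheets are exchanged by $\psi\mapsto\I\pi-\psi$.

\subsection*{The one-sheeted surface}
Let $0<\theta<\pi$, and let $b\in S_0$ be the point with $\lambda=\cos\theta$ in frame $0$, that is, $\alpha=\theta/2$. Put $H=O$. Its sides are $\Gamma_0$ (from $b$ to $e_1$), $M_2$ (from $e_1$ to $e_0$), $\Gamma_1$ (from $e_0$ to $e_2$) and $M_0$ (from $e_2$ to $b$). In frame $j$, we identify $H$ with the same strip by $\lambda=\lambda(b)+e^\psi$.

\medskip
In all cases the lower edge consists of $\Gamma_j$ and the sides $M_l$ with $l\neq j$. Let $g(s)$ be the value of $r^2/(1+r^2)$ at $\psi=s+\I\pi$ in frame $j$, and define
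\begin{equation}\label{poisson}
m_j(\psi)=\frac1{2\pi}\int_{-\infty}^\infty\frac{g(s)\,ds}{\cosh\frac{s-\psi}2}.
\end{equation}
With $s-\psi=x-\I y$, the kernel is
\begin{equation}\label{kernel}
\frac1{\cosh\frac{s-\psi}2}=\frac{2\cosh\frac x2\cos\frac y2+2\I\sinh\frac x2\sin\frac y2}{\cosh x+\cos y}.
\end{equation}
Hence $m_j$ is real on the lower edge. Its real part is the bounded harmonic function on $|\Im\psi|<\pi$ with boundary values $g$ on both edges.

\begin{lem}\label{lem-U}
There are a constant $c$ and a function $U$ on $H$, with continuous spherical gradient, such that $\Delta U=-1/2$ in the interior of $H$ away from $b$, and the following hold.
\begin{itemize}
\item[\rm(1)] $U=c$ on $\Gamma_0$, $U=0$ on the other sides $\Gamma_l$, and the normal derivative of $U$ vanishes on every $M_l$.
\item[\rm(2)] In frame $j\in\{0,1\}$, we have $m_j=r\partial_rU+\dfrac{r^2}{1+r^2}+\I\,\partial_\alpha U$.
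\item[\rm(3)] In the two-sheeted case, $U(-\bar\psi)=U(\psi)$ in any frame with $p=0$.
\end{itemize}
\end{lem}

\begin{proof}
We start in frame $0$. Since $g$ is H\"older continuous, $m_0$ extends continuously to the upper edge. As $\Re\psi\to+\infty$, the point $w$ tends to $0$ in a quadrant. The function $m_0+w^2/(1-w^2)$ has bounded real part. It is real on one side of the quadrant and purely imaginary on the other. By reflection it extends to an odd holomorphic function of $w$ near $0$.

In the two-sheeted case $g$ is even, so $m_0(-\bar\psi)=\overline{m_0(\psi)}$, and this treats the other end of the strip. In the one-sheeted case the reflection argument applies at that end to $m_0-1/2$, as a function of $e^{\psi/2}$. Therefore $m_0/w$ is continuous on $H$. Put
\begin{equation}\label{defU}
U=\Re\int_{+\infty}^{\psi}m_0\,\frac{dw}w-\frac12\ln(1+r^2).
\end{equation}
This function has the required regularity and satisfies (2) for $j=0$. In particular,
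\begin{equation}\label{bc}
\partial_\alpha U=0\ \text{ on the lower edge},\qquad\partial_rU=0\ \text{ on the upper edge}.
\end{equation}
In either frame, \eqref{bc} says exactly that $U$ is constant on each $\Gamma_l$ and has zero normal derivative on each $M_l$. So \eqref{bc} also holds in frame $1$. There the right side of (2) is bounded and holomorphic, it is real on the lower edge, and it has real part $g$ on the upper edge. It therefore equals $m_1$.

If $p=0$, then $g$ is even. By (2), the functions $U(\psi)$ and $U(-\bar\psi)$ have the same gradient. They agree on $\Re\psi=0$, which proves (3). Finally, $U=0$ on $\Gamma_1$ by \eqref{defU}, and on $\Gamma_2$ by (3).
\end{proof}

\begin{lem}\label{lem-mono}
The following hold in frame $j\in\{0,1\}$.
\begin{itemize}
\item[\rm(1)] $m_j<1/2$ on the lower edge.
\item[\rm(2)] Along $M_2$, the function $m_j$ increases with $r$, from $0$ to a value $\delta_j<1/2$.
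\item[\rm(3)] $\partial_\alpha U<0$ at all interior points with $\Re\psi>0$. In the one-sheeted case this holds at all interior points.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows from $g\leq1/2$ and $g\not\equiv1/2$. For $\ell>1$, put
$$J_\ell=\{s:|\lambda(s+\I\pi)|<\ell\},\qquad\chi(\ell)=\sqrt{\frac{\ell-1}{\ell+1}}.$$
On the upper edge, $1-2g$ equals $\chi(|\lambda|)$ if $|\lambda|>1$, and it equals $0$ otherwise. Hence
\begin{equation}\label{layers}
g=\frac12\int_1^\infty\mathbf 1_{J_\ell}\,d\chi(\ell).
\end{equation}
In the two-sheeted case, $J_\ell$ is an interval with midpoint at most $0$, because $p\leq0$. In the one-sheeted case it is empty or a left half-line, whose midpoint we regard as $-\infty$.

For $y=0$ the kernel \eqref{kernel} is even and decreasing in $|x|$. Its integral over $J_\ell$ therefore decreases as $\psi$ moves to the right of the midpoint. This gives (2), since $r$ decreases with $\psi$ on $M_2$. For $0<y<\pi$ the imaginary part of \eqref{kernel} is odd and has the sign of $x$. Its integral over $J_\ell$ is therefore negative when $\Re\psi$ is to the right of the midpoint. This gives (3).
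\end{proof}

We next compute $\delta_0$ and $c$. A dot denotes the derivative in $\theta$ at a fixed point of the sphere.

\begin{lem}\label{lem-values}
In the two-sheeted case, $\delta_0=\delta(\theta)$ is strictly increasing in $\theta$, and $\frac12-\frac c{\ln2}=R(\theta)$. In the one-sheeted case,
$$\delta_0=\frac12-\frac{E-\kappa'^2K}{\pi\kappa},\qquad dc=\kappa K'\,d\delta_0,$$
and $\delta_0$ decreases strictly from $1/2$ to $1/2-1/\pi$. The pairs $(\delta_0,c)$ of the two families have the same limit at $\theta=\pi/2$.
\end{lem}

\begin{proof}
Integrating Lemma \ref{lem-U}(2) along $M_2$ gives
\begin{equation}\label{cint}
\frac{\ln2}2+c=\int_0^1m_0\,\frac{dr}r,\qquad\frac{\ln2}2-c=\int_0^1m_1\,\frac{dr}r.
\end{equation}
Work in frame $0$, and put $a=\cos\theta$. By \eqref{layers},
\begin{equation}\label{hm}
1-2m_0=\int_1^\infty h_\ell\,d\chi(\ell),\qquad h_\ell=\frac1{2\pi}\int_{\mathbb R\setminus J_\ell}\frac{ds}{\cosh\frac{s-\psi}2}.
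\end{equation}

\emph{The two-sheeted case.} Here $J_\ell=(-s,s)$ with $q\sinh s=\ell$. With $v=a\cosh\psi$ and $t=a\cosh s$, we have
\begin{equation}\label{htwo}
h_\ell=\frac2\pi\arctan\frac{\cosh(\psi/2)}{\sinh(s/2)}=\frac2\pi\arctan\sqrt{\frac{v+a}{t-a}}.
\end{equation}
The side $M_2$ corresponds to $v\geq1$, with $r=1$ at $v=1$. Integration by parts and the substitution $\sin^2\varphi=(t-1)/(t+1)$ give
\begin{align*}
1-2\delta_0&=\frac{\sqrt{1+a}}\pi\int_1^\infty\frac{\sqrt{t^2-a^2}-\sin\theta}{(t+1)\sqrt{(t^2-1)(t-a)}}\,dt\\
&=\frac{2\kappa'}\pi\int_0^{\pi/2}\left(\sqrt{1-\kappa^2\cos^2\varphi}-\frac{\kappa\kappa'\cos^2\varphi}{\sqrt{1-\kappa'^2\cos^2\varphi}}\right)d\varphi=1-2\delta(\theta).
\end{align*}
For fixed $\lambda$ and $\ell$, we have $q\partial_q\psi=-\tanh\psi$ and $q\partial_qs=-\tanh s$. Therefore
$$q\partial_qh_\ell=\frac1{2\pi}\left(\frac{\tanh s-\tanh\psi}{\cosh\frac{s-\psi}2}+\frac{\tanh s+\tanh\psi}{\cosh\frac{s+\psi}2}\right)
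=\frac{2\sinh(s/2)}{\pi\cosh s}\cdot\frac{\cosh(\psi/2)}{\cosh\psi}.$$
Since $q=\cot\theta$, it follows that
\begin{equation}\label{mdot}
\dot m_0=C(\theta)\,\frac{\cosh(\psi/2)}{\cosh\psi}\quad\text{with } C(\theta)>0.
\end{equation}
So $\dot\delta_0>0$, and $\dot m_0=\dot\delta_0\sqrt{v+a}/(v\sqrt{1+a})$ on $M_2$. On that side $|dr/r|=v\,dv/(2\sqrt{(v^2-1)(v^2-a^2)})$. We use the standard integral
\begin{equation}\label{Kprime}
\int_1^\infty\frac{dv}{\sqrt{(v^2-1)(v-a)}}=\sqrt2K'.
\end{equation}
Then \eqref{cint} gives $\dot c=\dot\delta_0K'/(2\kappa')$. At $\theta=\pi/6$ both frames have $p+\I q=\I\sqrt3$. The two integrals in \eqref{cint} are then equal, so $c=0$. This proves the formula for $R(\theta)$.

\emph{The one-sheeted case.} Now
\begin{equation}\label{hone}
h_\ell=\frac2\pi\arctan\sqrt{\frac{\lambda-a}{\ell+a}},\qquad\partial_ah_\ell=-\frac1{\pi\sqrt{(\lambda-a)(\ell+a)}}.
\end{equation}
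The same steps give
$$1-2\delta_0=\frac{\sqrt{1-a}}\pi\int_1^\infty\frac{\chi(\ell)\,d\ell}{(\ell+1)\sqrt{\ell+a}}
=\frac{2\kappa}\pi\int_0^{\pi/2}\frac{\sin^2\varphi\,d\varphi}{\sqrt{1-\kappa^2\cos^2\varphi}},$$
which is the stated formula. By \eqref{hone}, we have $\dot\delta_0<0$ and $\dot m_0=\dot\delta_0\sqrt{(1-a)/(\lambda-a)}$. Since $|dr/r|=d\lambda/(2\sqrt{\lambda^2-1})$ on $M_2$, equations \eqref{cint} and \eqref{Kprime} give $\dot c=\kappa K'\dot\delta_0$.

As $\theta$ increases to $\pi/2$, both \eqref{htwo} and \eqref{hone} tend monotonically to $\frac2\pi\arctan\sqrt{\lambda/\ell}$ on $M_2$. This proves the last assertion.
\end{proof}

We now transfer $U$ to the sphere. Let $\sigma$ be the reflection which exchanges $x_1$ and $x_2$. The following definitions use frame $0$.

In the two-sheeted case, the half-strip $\Re\psi\geq0$ is a copy of $O$ with a \emph{slit} along $\{\alpha=\pi/4,\ r\geq r(b)\}$. Let $u$ be the function $U$ on this copy, and put $u'=u\circ\sigma$. By Lemma \ref{lem-U}(3), $u'$ is the value of $U$ on the other sheet. Thus $u$ and $u'$ continue into each other across the slit. Put
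$$O_0=\{r\leq r(b)\},\qquad O_1=\{r\geq r(b),\ \alpha\leq\pi/4\},\qquad O_2=\sigma O_1.$$
In the one-sheeted case, put $u=U$, $u'=u\circ\sigma$, $O_0=O$, $O_1=\Gamma_0$ and $O_2=\sigma O_1$.

Extend these functions and regions to the sphere by the reflections in the coordinate planes. Let $\cB$ be the set of images of $b$ and $\sigma b$. It has at most eight points, and none is on $S_2$.

Near a point outside $\cB$, the pair $u,u'$ forms two continuous functions, which we call \emph{branches}. A branch is smooth and satisfies $\Delta=-1/2$, except along the copies of the sides $\Gamma_l$, which we call \emph{creases}. Across $\Gamma_l$, the function $U$ continues smoothly by Schwarz reflection. Its inward normal derivative is positive by Lemma \ref{lem-mono}(1). Hence, near a crease, the branch is the maximum of two smooth functions with $\Delta=-1/2$.

For $j=0,1$, let $u_j^*(\zeta)$ be the value of $u$ at the points of $S_2$ which have the same coordinate $x_j$ as $\zeta$. Put $u_2^*=u_1^*\circ\sigma$. Each $u_j^*$ depends only on $|z_j|$.

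\begin{lem}\label{lem-compare}
The following inequalities hold.
\begin{itemize}
\item[\rm(1)] $u>u'$ on $(O_0\cap O_1)\setminus\cB$, provided that $\theta<\pi/2$.
\item[\rm(2)] In the two-sheeted case, $u<u'$ on the side of the slit which belongs to $O_1$, except at $\cB$.
\item[\rm(3)] $u\leq u_0^*$ on $O_0\cup O_1$.
\item[\rm(4)] $u\leq u_1^*$ everywhere. In the two-sheeted case, also $u'\leq u_1^*$ on $O_1$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to work in $O$. In the one-sheeted case, (3) and (4) follow from Lemma \ref{lem-mono}(3). Moreover, $u$ is nonincreasing along $M_0$. It is not constant on any subarc, since otherwise $m_0$ would be constant. So $u<c$ on $M_0\setminus\{b\}$, which gives (1).

Consider the two-sheeted case. In frame $0$ and off the slit, $u$ is strictly decreasing in $\alpha$ and $u'$ is strictly increasing. This gives (3). It also gives (1), since $u(b)=u'(b)$. On the side of the slit in $O_1$, we have $\psi=\I y$ with $0\leq y<\pi/2$. By \eqref{hm} and \eqref{htwo},
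$$r\partial_r(u-u')=m_0(\I y)-m_0(\I\pi-\I y)<0.$$
This proves (2).

To prove (4), we first show that
\begin{equation}\label{triangle}
u\geq u'\quad\text{on the triangle } T=\{\zeta\in O:x_2\leq\min(x_0,x_1)\}.
\end{equation}
For $\theta=\pi/6$, the vertices of $T$ are $e_0,e_1,b$. The side from $b$ to $e_j$ is the image of the line $\Im\psi=\pi/2$ in frame $j$. Lemma \ref{lem-U}(3) applies in both frames, so $u=u'$ on these two sides. Since $u-u'$ decreases in $\alpha$ in frame $0$, we get \eqref{triangle} for $\theta=\pi/6$.

Now let $\theta$ vary, and use frame $0$. By \eqref{defU} and \eqref{mdot},
$$\dot U=\frac{C(\theta)q}2\,\Re\int_\psi^{+\infty}\frac{\cosh(\psi/2)}{\sqrt{\lambda^2-1}}\,d\psi .$$
This function is continuous on $H$ and harmonic inside, including at the branch point. It equals $\dot c>0$ on $\Gamma_0$ and $0$ on $\Gamma_1\cup\Gamma_2$, and its normal derivative vanishes on the other sides. Hence $0\leq\dot U\leq\dot c$. It follows that $\dot U(\psi)-\dot U(\bar\psi+\I\pi)$ is nonnegative on $\Im\psi=0$. It vanishes on $\Im\psi=\pi/2$, so it is nonnegative between these lines. This says that $\dot u\geq\dot u'$ wherever $\alpha<\pi/4$. Thus \eqref{triangle} holds for all $\theta$.

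Let $\tilde u=\max(u,u')$ on $O_1$, and let $\tilde u=u$ elsewhere. By (1) and (2), $\tilde u$ is continuous, and outside $\cB$ it is locally a branch or a maximum of branches. Isolated points are removable for bounded subharmonic functions. Hence $\Delta\tilde u\geq-1/2$ in the sense of distributions. Also $\tilde u=0$ on $S_1$.

Consider the sector $\Sigma=\{|z_1|<1,\ |\arg z_1|<\pi/4\}$. Its part in $O$ has $x_2<x_0$, so it does not meet the slit. By \eqref{triangle}, we have $\tilde u=u$ on $\Sigma$, and so $\Delta\tilde u=-1/2$ there. In frame $1$ this part of the sheet has $\Re\lambda>0\geq p$ and contains $M_2$ in its closure, so it lies in $\Re\psi>0$. Lemma \ref{lem-mono}(3) gives $\tilde u\leq u_1^*$ on $\Sigma$. Finally, $\tilde u(\I z_1)-\tilde u(z_1)$ is subharmonic on $\Sigma$. It vanishes on the circular boundary, and on the two radii by symmetry. It is therefore nonpositive. Hence $\tilde u\leq u_1^*$ everywhere, which proves (4).
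\end{proof}

\section{The nonexistence of binary SO codes with large minimum distance}

Fix one of the potentials of Section 3 and a number $\delta'$ with $\delta_0<\delta'<1/2$. For $0<\tau<1$, put $\delta_j^\tau=\tau\delta_j+(1-\tau)/2$. Fix $\tau$ so close to $1$ that $\delta_0^\tau<\delta'$. For each $n$, let $A$ be an $(n,d)$-admissible sequence with $d\geq\delta'n$. In the two-sheeted case, assume also that $A_i=0$ for $4\nmid i$. The numbers $a_{j,i}$ of Lemma \ref{lem-frames} are nonnegative.

Let $\Phi_j(x)$ be the value of $\tau u_j^*+\frac12\ln(1+|z_j|^2)$ on $|z_j|=e^x$. By Lemma \ref{lem-mono}(2), $\Phi_j$ is strictly convex. Its slope increases from $0$ to $1$, with one jump, from $\delta_j^\tau$ to $1-\delta_j^\tau$ at $x=0$. For $0\leq\beta\leq1$, put
$$\Psi_j(\beta)=\inf_x\big(\Phi_j(x)-\beta x\big).$$
The infimum is attained at a unique $e^x=\rho_j(\beta)\in[0,\infty]$. Both $\Psi_j$ and $\rho_j$ are continuous. Define
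$$t_{j,i}=a_{j,i}\,e^{n\Psi_j(i/n)},\qquad N=\max_{j,i}t_{j,i}.$$
We have $t_{2,i}=t_{1,i}$. Since $u(e_0)=0$ and $u(e_1)=c$,
\begin{equation}\label{tzero}
t_{0,0}=1,\qquad t_{1,0}=2^{-n/2}e^{n\tau c}|A|.
\end{equation}
Our aim is to prove that $N\leq e^{o(n)}$.

For $i\leq n/2$, average Cauchy's formula for $F^{(j)}[i]$ over the radii in $[\rho+1/n,\rho+2/n]$, where $\rho=\rho_j(i/n)$. Use a smooth probability density of size $O(n)$. For $i>n/2$, do the same with $1/z_j$ in place of $z_j$. This gives smooth $2$-forms $\omega_{j,i}$ with values in $\cO(-n)$ such that $F^{(j)}[i]=\int F\omega_{j,i}$ and
$$\|\omega_{j,i}\|=O(n^2)\,|z_j|^{-i}(1+|z_j|^2)^{n/2}.$$
Since $u_j^*$ is Lipschitz, the choice of the radii yields, uniformly in $i$,
\begin{equation}\label{source}
a_{j,i}\|\omega_{j,i}\|\,e^{n\tau u_j^*}\leq e^{o(n)}t_{j,i}.
\end{equation}

Put $\omega_j=\sum_ia_{j,i}\omega_{j,i}$. By Lemma \ref{lem-frames}, $\omega_j-\omega_l$ annihilates every global holomorphic section of $\cO(n)$. Here the index $2$ is used only in the two-sheeted case. By Serre duality \cite[\S17]{Forster}, there is a smooth $(1,0)$-form $G_{jl}$ with values in $\cO(-n)$ such that
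$$\bar\partial G_{jl}=\omega_j-\omega_l.$$
It is unique, since $\cO(-n-2)$ has no nonzero holomorphic section. In particular, $G_{01}+G_{12}=G_{02}$.

We use a standard device from complex geometry. A \emph{peak} of a function $\phi$ at a point $\zeta$ is a local holomorphic section $P$ of $\cO(1)$ such that $\|P\|\leq e^\phi$, with equality exactly at $\zeta$. A peak exists if $\phi$ is smooth and $\Delta\phi>-1/2$. Indeed, in a stereographic coordinate centered at $\zeta$,
\begin{equation}\label{taylor}
\phi+\tfrac12\ln(1+|z|^2)=\Re f(z)+(\Delta\phi(\zeta)+\tfrac12)|z|^2+O(|z|^3)
\end{equation}
for a quadratic polynomial $f$, and we take $P=e^f$. Consequently a peak also exists if $\phi$ is the maximum of two such functions.

\begin{lem}\label{lem-G}
On a neighborhood of $S_2$, we have $\|G_{01}\|e^{n\tau u}\leq e^{o(n)}N$.
\end{lem}

\begin{proof}
In the two-sheeted case, attach forms to the branches according to Table 1. In the one-sheeted case, use only the branch $u$, with the form $G_{01}$ everywhere.
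\begin{center}
Table 1\\[2pt]
\begin{tabular}{c|ccc}
\hline
 & $O_0$ & $O_1$ & $O_2$\\
\hline
$u$ & $G_{01}$ & $G_{01}$ & $G_{12}$\\
$u'$ & $G_{02}$ & $G_{12}$ & $G_{02}$\\
\hline
\end{tabular}
\end{center}
Put $\nu(\zeta)=\sum_{b'\in\cB}\ln(|\zeta-b'|/2)$, with the distance taken in $\mathbb R^3$. Then $\nu\leq0$ and $\Delta\nu\geq-4$. Fix $0<\varepsilon<(1-\tau)/8$. For a branch $v$ with form $G$, put $\phi=\tau v+\varepsilon\nu$. Let $Q_n$ be the supremum of $\|G\|e^{n\phi}$ over the sphere and the branches in use. Whenever $G_{jl}$ is attached to $v$, we have $v\leq\min(u_j^*,u_l^*)$, by parts (3) and (4) of Lemma \ref{lem-compare} and their images under $\sigma$. By \eqref{source}, it follows that
\begin{equation}\label{local}
\|G\|e^{n\phi}\leq2Q_n,\qquad\|\bar\partial G\|e^{n\phi}\leq e^{o(n)}N.
\end{equation}

Consider a point outside $\cB$ on the border between two regions. By parts (1) and (2) of Lemma \ref{lem-compare}, the larger branch carries the same form on both sides. Up to sign, the two forms on the smaller branch differ by this form. Hence the pairs $(G,v)$ from both sides satisfy \eqref{local} on a full neighborhood of the point.

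Suppose that $Q_n\geq e^{\eta n}N$ along a subsequence, for some $\eta>0$. Choose points $\zeta_n$ where $\|G\|e^{n\phi}\geq Q_n/2$. We may assume that $\zeta_n\to\zeta$ and that the entry of Table 1 is fixed. Recall the Cauchy--Pompeiu estimate for a smooth function $f$ on a disc of radius $\varrho$:
\begin{equation}\label{CP}
|f(z)|\leq2\max_{|z'|=\varrho}|f(z')|+4\varrho\sup|\partial f/\partial\bar z|\qquad(|z|\leq\varrho/2).
\end{equation}
Applied on a fixed disc about a point of $\cB$, it bounds all the forms in use by $e^{O(n)}Q_n$ near that point. Since $\nu\to-\infty$ there, we have $\zeta\notin\cB$.

Thus $\phi$ has a peak $P$ at $\zeta$. Apply \eqref{CP} to the coefficient of the scalar form $P^nG$ on a small fixed disc about $\zeta$. By \eqref{local}, there is an $\eta'>0$ with
$$e^{-o(n)}Q_n\leq e^{-\eta'n}Q_n+e^{o(n)}N,$$
a contradiction. Hence $Q_n\leq e^{o(n)}N$. Near $S_2$, the branch $u$ carries $G_{01}$ and $\nu$ is bounded. Letting $\varepsilon\to0$ proves the lemma.
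\end{proof}

Call a quantity \emph{negligible} if it is $O(e^{-\eta n}N)$ for some $\eta>0$. Let $P$ be a peak of $\tau u$ at $\zeta\in S_2$. A \emph{test} at $\zeta$ is a sequence of holomorphic sections $P_n$ of $\cO(n)$ with $\|P_n\|\leq e^{o(n)}\|P\|^n$ on a fixed neighborhood of $\zeta$. Take a smooth cutoff function $\xi$ with small support which equals $1$ near $\zeta$, and put $I_j=\int\xi P_n\omega_j$. By Stokes' theorem, $I_0-I_1=\pm\int P_nG_{01}\wedge\bar\partial\xi$. So Lemma \ref{lem-G} gives a local form of the MacWilliams identities:
\begin{equation}\label{localMW}
I_0-I_1\ \text{ is negligible}.
\end{equation}

We call a test \emph{positive in frame $j$} if $z_j(\zeta)\in[0,\infty]$ and $P_n^{(j)}$ is a positive multiple of $z_j^{i_n}f(z_j)^n$. Here $i_n$ is an integer, and $f$ is a fixed Laurent series, convergent on $\mathbb C\setminus\{0\}$, with nonnegative coefficients of which two consecutive ones are positive.

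\begin{lem}\label{lem-test}
Let $j\in\{0,1\}$.
\begin{itemize}
\item[\rm(1)] Let a test at $\zeta$ be positive in frame $j$. Let $\mathcal I$ be the set of indices $h$ for which the circle $|z_j|=\rho_j(h/n)$ passes within distance $\varepsilon$ of $\zeta$. For every sufficiently small fixed $\varepsilon>0$, the difference
$$I_j-\sum_{h\in\mathcal I}a_{j,h}P_n^{(j)}[h]$$
is negligible.
\item[\rm(2)] If $i_n/n\to\beta\in[0,1]$, then there is a test at the point $z_j=\rho_j(\beta)$ such that $t_{j,i_n}$ is at most $e^{o(n)}|I_j|$ plus a negligible quantity.
\end{itemize}
\end{lem}

\begin{proof}
(1) For $h\notin\mathcal I$, the function $\|P\|e^{-\tau u}$ is bounded away from $1$ on the support of $\xi\omega_{j,h}$. Since $u\leq u_j^*$ near $S_2$, these terms are negligible by \eqref{source}.

For $h\in\mathcal I$, the ratio $|f(z_j)|/f(|z_j|)$ is bounded away from $1$ on the support of $(1-\xi)\omega_{j,h}$. (This support is empty if $z_j(\zeta)$ is $0$ or $\infty$.) Moreover, $\|P_n\|\leq e^{n\tau u_j^*+o(n)}$ at the point with coordinate $|z_j|$. By \eqref{source}, we may replace $\xi$ by $1$ in these terms with a negligible error.

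(2) By (1) and $a_{j,h}\geq0$, it suffices to find a positive test with $P_n^{(j)}[i_n]=e^{n\Psi_j(\beta)+o(n)}$.

First let $0<\beta<1$. Put $\rho=\rho_j(\beta)$ and $z_j=\rho e^{x+\I y}$. The function $u+\frac12\ln(1+|z_j|^2)$ is harmonic off the creases, even in $y$, and convex in $x$ for $y=0$. Therefore
$$\tau u+\tfrac12\ln(1+|z_j|^2)\geq\Phi_j(\ln\rho)+\beta x+C_1(x^2-y^2)+C_2x^2+O(|x|^3+|y|^3),$$
where $C_1\geq0$, and $C_2>0$ comes from the term $\frac{1-\tau}2\ln(1+|z_j|^2)$. This also holds for $\rho=1$. In that case the two one-sided expansions have the same quadratic part, and $\beta$ lies between their slopes. With $\gamma=C_1+C_2/2$, it follows that
$$P_n^{(j)}=e^{n\Phi_j(\ln\rho)}\Big(\frac{z_j}\rho\Big)^{i_n}\exp\Big(n\gamma\Big(\frac{z_j}\rho+\frac\rho{z_j}-2\Big)\Big)$$
is a positive test. The constant term of the last factor has order $n^{-1/2}$, so the coefficient has the required size.

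Next let $\beta=0$. The point $e_j$ lies on the crease $\Gamma_{1-j}$. By Lemma \ref{lem-U}(2) in frame $1-j$,
$$\tau u=\Psi_j(0)+\big(1-2\delta_{1-j}^\tau+O(|z_j|)\big)|\Re z_j|\quad\text{near } e_j.$$
For $0<\gamma<1$ and $z\neq0$, we have $\ln|1+\gamma z|-\frac12\ln(1+|z|^2)<\gamma|\Re z|$. Hence
\begin{equation}\label{poletest}
P_n^{(j)}=e^{n\Psi_j(0)}(1+\gamma z_j)^n
\end{equation}
is a positive test for every $\gamma$ with $0<\gamma<1-2\delta_{1-j}^\tau$. Its coefficient has the required size, because $i_n=o(n)$. For $\beta=1$, use $(\gamma+z_j)^n$ instead.
\end{proof}

\begin{prop}\label{prop-upper}
Let $\delta_0<\delta'<1/2$. In the two-sheeted case, $R_{so}(\delta')\leq\frac12-\frac c{\ln2}$. In the one-sheeted case, $R_D(\delta')\leq\frac12-\frac c{\ln2}$.
\end{prop}

\begin{proof}
Suppose that $N\geq e^{\eta n}$ along a subsequence, for some $\eta>0$. Along it, $t_{0,0}=1$ is negligible.

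We first show that $\max_it_{1,i}$ is negligible. Otherwise, along a further subsequence, $t_{1,i_n}\geq e^{-o(n)}N$ and $i_n/n\to\beta$. Take the test of Lemma \ref{lem-test}(2) with $j=1$. By \eqref{localMW}, we have a contradiction once $I_0$ is shown to be negligible.

{\bf Case 1:} $0<\beta<1$. The test is at a point with $|z_0|<1$. We have $a_{0,h}=0$ for $0<h<d$, and $\rho_0(h/n)\geq1$ for $h\geq d$. Only the term $h=0$ can contribute to $I_0$, and it is negligible by \eqref{source}.

{\bf Case 2:} $\beta=0$. Choose $\beta'$ with $\delta_0^\tau<\beta'<\delta'$, and take $\gamma=1-2\beta'$ in \eqref{poletest}. In frame $0$, this test is at $z_0=1$ and
$$P_n^{(0)}=e^{n\Phi_0(0)}(1-\beta'+\beta'z_0)^n.$$
It is positive in frame $0$, so Lemma \ref{lem-test}(1) applies to $I_0$. The nonzero terms of the sum have $h\geq\delta'n$. For them, the binomial tail estimate gives
$$P_n^{(0)}[h]\leq e^{n\Phi_0(0)-2(\delta'-\beta')^2n}.$$
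Also $\Psi_0(h/n)\geq\Phi_0(0)-O(\varepsilon)$ for $h\in\mathcal I$. For small $\varepsilon$, the sum is negligible.

{\bf Case 3:} $\beta=1$. With the same $\gamma$, the section $P_n^{(0)}$ is that of Case 2 with $z_0$ replaced by $-z_0$. The estimates of Case 2 and of Lemma \ref{lem-test}(1) involve only absolute values, so they still apply.

Hence $\max_it_{1,i}$ is negligible. By \eqref{source}, $I_1$ is then negligible for every test, and by \eqref{localMW} so is $I_0$. Lemma \ref{lem-test}(2) with $j=0$ now shows that $\max_it_{0,i}$ is negligible too. This contradicts the definition of $N$.

Therefore $N\leq e^{o(n)}$, and \eqref{tzero} gives $|A|\leq2^{n/2}e^{-n\tau c+o(n)}$. It remains to let $\tau\to1$.
\end{proof}

We arrive at our first main result.

\begin{theorem}\label{thm-upper}
Let $\pi/6\leq\theta<\pi/2$. If $n\to\infty$ and $k/n\to R(\theta)$ with $k\leq n/2$, then
$$d_{so}(n,k)\leq(\delta(\theta)+o(1))\,n.$$
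\end{theorem}

\begin{proof}
Otherwise there are $\theta'\in(\theta,\pi/2)$ and $\delta'>\delta(\theta')$ such that $d_{so}(n,k)\geq\delta'n$ infinitely often. By \eqref{code-lp}, Proposition \ref{prop-upper} and Lemma \ref{lem-values}, we get $R(\theta)\leq R_{so}(\delta')\leq R(\theta')$. This is impossible, since $R$ is strictly decreasing.
\end{proof}

\begin{remark}
The proof does not use the inequalities $A_i\leq\widehat A_i/|A|$. The bound therefore holds for all binary codes, linear or not, whose distances are multiples of $4$.
\end{remark}

\section{The exact linear programming bound for binary SO codes}

The same potentials yield SO-admissible sequences which meet the upper bound. Put $c_0=c$ and $c_1=c_2=0$.

\begin{lem}\label{lem-F}
Fix a potential with $\theta<\pi/2$. Let $F_0,F_1,F_2$ be polynomials of degree at most $n$ such that $F_0+F_1+F_2=0$ and $\|F_l\|\leq e^{nc_l}$ on $S_l$ for $l=0,1,2$. Then
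$$\|F_0\|\leq e^{nu_0^*+o(n)},$$
uniformly in the polynomials and on compact sets disjoint from $\cB$. If $F_2=0$, the same holds for every one-sheeted potential.
\end{lem}

\begin{proof}
Take any sequence of nonzero triples as in the statement. Attach the polynomials to the branches according to Table 2. For the last assertion, use only the branch $u$, with $F_1=-F_0$.
\begin{center}
Table 2\\[2pt]
\begin{tabular}{c|ccc}
\hline
 & $O_0$ & $O_1$ & $O_2$\\
\hline
$u$ & $F_1$ & $F_0$ & $F_1$\\
$u'$ & $F_2$ & $F_2$ & $F_0$\\
\hline
\end{tabular}
\end{center}
Fix $\tau>1$ and $0<\varepsilon<(\tau-1)/8$. For a branch $v$ with polynomial $F$, put $\phi=\tau v-\varepsilon\nu$, with $\nu$ as in Lemma \ref{lem-G}. Let $Q_n$ be the supremum of all the functions $\|F\|e^{-n\phi}$.

At a border point outside $\cB$, the strictly smaller branch keeps its polynomial, by parts (1) and (2) of Lemma \ref{lem-compare}. Up to sign, the two polynomials on the larger branch differ by that one. Near the point, exchanging them therefore changes $\|F\|e^{-n\phi}$ by at most $e^{-\eta n}Q_n$ for some $\eta>0$.

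Choose points $\zeta_n$ where $\|F\|e^{-n\phi}\geq Q_n/2$. From any subsequence we can extract one along which $\zeta_n\to\zeta$ and the entry of Table 2 is fixed. As in Lemma \ref{lem-G}, we have $\zeta\notin\cB$.

Suppose that $\zeta$ is not on a crease of $v$. Then $\Delta\phi<-1/2$ near $\zeta$. By \eqref{taylor}, there is a local holomorphic section $P$ of $\cO(1)$ with $\|P\|\geq e^\phi$, with equality exactly at $\zeta$. The holomorphic function $F/P^n$ has modulus at least $e^{-o(n)}Q_n$ at $\zeta_n$. On a small fixed circle about $\zeta$, it is exponentially smaller than $Q_n$. This contradicts the maximum principle.

So $\zeta$ is on a crease of $v$, contained in some $S_l$. Then $v(\zeta)=c_l$, and we may take $F=F_l$. The maximum principle on both sides of $S_l$ gives
$$|F_l^{(l)}(z_l)|\leq\max(1,|z_l|)^n\,2^{n/2}e^{nc_l}.$$
Hence $\|F_l\|\leq e^{nc_l+o(n)}$ at $\zeta_n$, and $Q_n\leq e^{n(\tau-1)|c|+o(n)}$.

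Letting $\tau\to1$ and $\varepsilon\to0$, we get $\|F\|\leq e^{nv+o(n)}$ away from $\cB$ for each entry of Table 2. On $O_0$ we use $F_0=-F_1-F_2$. The result now follows from Lemma \ref{lem-compare}(3) and its image under $\sigma$.
\end{proof}

\begin{prop}\label{prop-lower}
Let $0<\delta'<\delta_0$ and $d=\lceil\delta'n\rceil$, and let $n$ be sufficiently large. If $\theta<\pi/2$ and $c>0$, then $L_{so}(n,d)\geq2^{n/2}e^{-nc}$. For every one-sheeted potential, $L(n,d)\geq2^{n/2}e^{-nc}$.
\end{prop}

\begin{proof}
Put $\mu=2^{-n/2}e^{-nc}$. Let $F$ be a real polynomial of degree at most $n$, normalized by
$$\mu\sum_{4\mid i}|F[i]|+2^{-n/2}\sum_i|F^{(1)}[i]|=1.$$
The polynomials
$$F_0=\sum_{4\mid i}F[i]z^i,\qquad F_1(z)=-\tfrac14\big(F(z)+F(-z)\big),\qquad F_2(z)=F_1(\I z)$$
satisfy the hypotheses of Lemma \ref{lem-F}. Choose $\delta''$ with $\delta'<\delta''<\delta_0$. For a fixed $r<1$ close to $1$, Lemma \ref{lem-mono}(2) gives
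$$u_0^*+\tfrac12\ln(1+r^2)\leq c+\tfrac12\ln2+\delta''\ln r\quad\text{on } |z|=r.$$
By Cauchy's estimate, $\mu|F_0[i]|\leq r^{\delta''n-i}e^{o(n)}$. This is exponentially small for $i<d$. Consequently, for large $n$ and every real $F$,
\begin{equation}\label{HB}
4\mu\sum_{i<d,\ 4\mid i}F[i]\ \leq\ \mu\sum_{i\geq d,\ 4\mid i}|F[i]|+\frac{2^{-n/2}}2\sum_i|F^{(1)}[i]|.
\end{equation}
By the Hahn--Banach theorem, the functional on the left is a sum of two functionals, dominated by the two seminorms on the right. Write the second one as $\sum_iD_iF[i]/\binom ni$. Then $D_i=0$ for $4\nmid i$. For $4\mid i$, we have $D_i=4\mu\binom ni$ if $i<d$, and $|D_i|\leq\mu\binom ni$ if $i\geq d$. By Lemma \ref{lem-frames}, we also have $|\widehat D_i|\leq\frac12\binom ni$ for all $i$. Define
$$A_i=\mathbf 1_{i=0}+4\mu\binom ni\mathbf 1_{4\mid i}-D_i.$$
Then $A_0=1$, and $A_i=0$ if $0<i<d$ or $4\nmid i$. Also $0\leq A_i\leq5\mu\binom ni$ for $i\geq1$. Furthermore,
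$$\sum_i\widehat A_iy^i=(1+y)^n+\mu\sum_{\iota^4=1}\big(1+y+\iota(1-y)\big)^n-\sum_i\widehat D_iy^i.$$
The terms $\iota=\pm\I$ contribute at most $2e^{-nc}\binom ni$ in absolute value to $\widehat A_i$. The terms $\iota=\pm1$ equal $2^n\mu$ and $2^n\mu y^n$. Thus, for large $n$,
$$\widehat A_i\geq\frac13\binom ni,\qquad2^n\mu\leq|A|\leq2^n\mu+2.$$
Since $2^n\mu^2=e^{-2nc}\to0$, we get $|A|A_i\leq\widehat A_i$ for $i\geq1$. So $A$ is SO-admissible, which proves the first assertion.

For the second assertion, take $F_0=-F_1=F$ and $F_2=0$. This gives \eqref{HB} with $4$ replaced by $1$ throughout. The sequence $A_i=\mathbf 1_{i=0}+\mu\binom ni-D_i$ is then $(n,d)$-admissible, and $|A|\geq2^n\mu$.
\end{proof}

Our second main result determines $R_{so}$ completely.

\begin{theorem}\label{thm-lp}
For $0<\delta<1/2$, we have
$$R_{so}(\delta)=\begin{cases}
1/2,&\delta\leq\delta_-,\\
R(\theta),&\delta=\delta(\theta),\ \ \pi/6\leq\theta\leq\pi/2,\\
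R_D(\delta),&\delta\geq\delta_+.
\end{cases}$$
\end{theorem}

\begin{proof}
Take the two-sheeted potentials with $\pi/6<\theta<\pi/2$ and the one-sheeted potentials with $0<\theta\leq\pi/2$. By Lemma \ref{lem-values}, they have $c>0$, and their points $(\delta_0,\frac12-\frac c{\ln2})$ form the graph of a continuous function on $(\delta_-,1/2)$. Apply Propositions \ref{prop-upper} and \ref{prop-lower} with $\delta_0$ tending to $\delta$ from below and from above. They show that this function is $R_{so}$.

In the same way, the one-sheeted potentials with $0<\theta<\pi$ give the graph of $R_D$ on $(1/2-1/\pi,1/2)$. Hence $R_{so}=R_D$ on $[\delta_+,1/2)$. Finally, $R_{so}$ is nonincreasing and at most $1/2$, and it tends to $1/2$ as $\delta$ decreases to $\delta_-$. So it equals $1/2$ for $\delta\leq\delta_-$.
\end{proof}

\begin{theorem}\label{thm-strict}
We have $R_{so}(\delta)<R_D(\delta)$ for every $0<\delta<\delta_+$.
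\end{theorem}

\begin{proof}
Put $\delta_\pi=1/2-1/\pi$, so that $\delta_-<\delta_\pi$. By \cite[Theorem 1.1]{Sal1}, $R_D(\delta_\pi)=1/2$. This settles the case $\delta=\delta_\pi$. For $d\geq2$, puncturing replaces $A_i$ by $\frac{n-i}nA_i+\frac{i+1}nA_{i+1}$ and $\widehat A_i$ by $\frac{n-i}n\widehat A_i$. So $L(n-1,d-1)\geq L(n,d)$. Repeating this a linear number of times gives $R_D(\delta)>1/2$ for $\delta<\delta_\pi$.

On $(\delta_\pi,\delta_+)$, put $s_{so}=-\ln2\cdot R_{so}'$ and $s_D=-\ln2\cdot R_D'$. Since the two functions agree at $\delta_+$, it suffices to show that $s_{so}<s_D$. By Lemma \ref{lem-values}, $s_{so}=K'/(2\kappa')$ and $s_D=\kappa K'$, each in terms of its own parameter $\theta$. We use the tabulated values
\begin{gather*}
K(\sin30^\circ)=1.6858,\quad K(\sin45^\circ)=1.8541,\quad K(\sin60^\circ)=2.1565,\\
K(\sin75^\circ)=2.7681,\quad E(\sin30^\circ)=1.4675,\quad E(\sin60^\circ)=1.2111.
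\end{gather*}
The power series of $K'$ shows that $s_{so}$ is convex in $\kappa'$. Its values at $\theta=\pi/6,\pi/3,\pi/2$ are $1.43\ldots$, $1.24\ldots$, $1.31\ldots$, and $\delta(\pi/3)=0.245\ldots$. On the other hand,
$$s_D=\int_0^{\pi/2}(\kappa^{-2}\cos^2\varphi+\sin^2\varphi)^{-1/2}\,d\varphi$$
increases with $\kappa$, so it decreases with $\delta$. It equals $s_{so}$ at $\delta_+$. At $\theta=2\pi/3$, where $\delta=0.253\ldots$, it exceeds $1.45$. Hence $s_{so}\leq s_{so}(\delta_+)<s_D$ on $[\delta(\pi/3),\delta_+)$, and $s_{so}<1.44<s_D$ on $(\delta_\pi,\delta(\pi/3)]$.
\end{proof}

\begin{example}
Table 3 compares the asymptotic upper bounds on $d/n$. The entries come from numerical integration of the formulas in Lemma \ref{lem-values} and are rounded.
\begin{center}
Table 3: Upper bounds on the relative distance\\[2pt]
\begin{tabular}{l|ccccc}
\hline
Rate & 0.25 & 0.30 & 0.35 & 0.40 & 0.45\\
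\hline
All binary codes ($R_D$) & 0.2990 & 0.2739 & 0.2498 & 0.2266 & 0.2039\\
SO codes (Theorem \ref{thm-upper}) & 0.2988 & 0.2713 & 0.2434 & 0.2159 & 0.1896\\
\hline
\end{tabular}
\end{center}
Since $\delta_-<0.1656$, the bound of \cite{KL,Rains} for self-dual codes holds for all SO codes whose rate is sufficiently close to $1/2$.
\end{example}

\section{Conclusion}

We have bounded $d_{so}(n,k)$ when the dimension is proportional to the length, and we have determined the exponent of the linear programming bound for binary SO codes. Self-orthogonality strengthens Delsarte's bound exactly at the rates above $0.2303\ldots$.

The true asymptotic value of $d_{so}(n,k)$ remains open. The sequences in Proposition \ref{prop-lower} need not come from codes, so our results do not show that the best SO codes are asymptotically worse than the best linear codes of the same rate. By Theorem \ref{thm-lp}, a better upper bound on $d_{so}(n,k)$ must use more than the linear conditions of Section 2.

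\end{document}
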